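\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nx}{\nabla_x}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\nm}[1]{\left\Vert#1\right\Vert}
\newcommand{\br}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Diffusive Limit by Duality]{$L^2$ Diffusive Limit of Neutron Transport Equation by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q49, 82D75; Secondary 35B25}
\keywords{non-convex domains, transport equation, diffusive limit, duality}

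\begin{abstract}
The boundary layer of the neutron transport equation is singular at the grazing set, which obstructs the classical diffusive expansion in curved domains. Guo and Wu \cite{GW} nevertheless obtained the $L^2$ diffusive limit with rate $\e^{1/2}$, for smooth in-flow data and without convexity. We give a short proof of their theorem in which the solution is never expanded. The boundary layer is placed in the test function, where one profile, independent of the data and of the domain, is enough. The proof needs no regularity theory for the Milne problem and no derivative of the data. It bounds the error by $\e^{1/2}$ times the $L^2$ norm of the data in every bounded $C^2$ domain.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

Let $\Omega\subset\mathbb{R}^3$ be a bounded $C^2$ domain, not necessarily convex, with outward unit normal $n$. Put $\gamma:=\p\Omega\times\s$ and $\gamma_\pm:=\{(x_0,w)\in\gamma:\ \pm w\cdot n(x_0)>0\}$. Given in-flow data $g$ and a Knudsen number $0<\e\leq1$, the steady transport problem for the density $u^\e(x,w)$ is
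\begin{align}\label{transport}
\begin{cases}
w\cdot\nx u^\e+\e^{-1}\big(u^\e-\ol{u^\e}\big)=0&\text{in }\Omega\times\s,\\
u^\e=g&\text{on }\gamma_-.
\end{cases}
\end{align}
A bar denotes the velocity average $\ol f:=\int_{\s}f\ud w$, where the surface measure $\mathrm{d}w$ is normalized to have mass one. The question is how fast $u^\e$ approaches its limit as $\e\to0$.

\subsection{Normal Distance near Boundary}\label{sec:geometry}

Let $d(x):=\operatorname{dist}(x,\p\Omega)$. For some $d_0>0$, the map $(x_0,t)\mapsto x_0-tn(x_0)$ is a $C^1$ diffeomorphism of $\p\Omega\times[0,d_0]$ onto the collar $\{x\in\ol\Omega:\ d(x)\leq d_0\}$, where $d=t$ and $d$ is $C^2$ \cite[Section 14.6]{GT}. In the collar we set
\begin{align}
n:=-\nx d,\qquad \eta:=\e^{-1}d,\qquad \mu:=w\cdot n.
\end{align}
For a function $f(\eta,\mu)$, the chain rule reads
\begin{align}\label{chain}
w\cdot\nx f=-\e^{-1}\mu\,\p_\eta f+\kappa\,\p_\mu f,\qquad \kappa:=w\cdot\nx\mu.
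\end{align}
The coefficient $\kappa$ is bounded, and its sign will play no role. We also fix $\chi\in C^1(\ol\Omega)$, supported in $\{d<d_0\}$ and equal to $1$ on $\p\Omega$.

\subsection{Expansion of Test Function}

To each $\xi\in H^2(\Omega)\cap H^1_0(\Omega)$ we attach the test function
\begin{align}\label{test}
\psi:=\xi+\e\,w\cdot\nx\xi-\e\,a\,M^\e(\eta,\mu),\qquad a:=\chi\,n\cdot\nx\xi.
\end{align}
Terms containing $a$ are zero outside the collar. The profile $M^\e$, constructed in Section \ref{sec:layer}, is a mollification of the solution $M$ to the Milne problem with data $\mu$.

\subsection{Literature}

The classical approach to \eqref{transport} writes $u^\e$ as the sum of an interior solution, a boundary layer given by the Milne problem, and a remainder \cite{BLP,BSS}. Wu and Guo \cite{WG} showed that the expected $L^\infty$ remainder bound fails in a disk because of the grazing singularity. Boundary layers with geometric correction restore an $L^\infty$ theory in convex domains and in the annulus \cite{WG,WYG,Wu20,Wu21}. For a related model in convex domains, Dematt\`e and Vel\'azquez \cite{DV} use the maximum principle. Egger and Schlottbom \cite{ES} treat rough domains in $L^2$, but their in-flow data tend to zero with $\e$, so there is no leading-order layer.

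The theorem reproved here is due to Guo and Wu \cite{GW}. They expand the interior solution to second order and cut off the boundary layer near the grazing set. They then bound the resulting source terms by regularity estimates for the Milne problem based on \cite{GW17}, and close a coupled pair of energy and kernel estimates for the remainder. This scheme was carried over to the unsteady problem by Ouyang \cite{O}, and recently to polygons, which are not covered here, by Ouyang and Wu \cite{OW}.

Several of our ingredients are borrowed. The first two terms of \eqref{test}, with $\xi$ solving a Poisson equation, are the key cancellation of \cite{GW}, and the same combination of test functions occurs in \cite{ES}. Putting correctors into the test function is a standard idea in homogenization \cite{Evans}; see \cite{CMP} for a kinetic boundary problem. Lemma \ref{lem:milne} is classical \cite{BLP,BSS}, and $\eta-\mu+M$ is Hopf's solution \cite{Hopf}. Lemma \ref{lem:end} is the $H$-function formula for the end state \cite{Ch}; for the use of adjoint half-space problems to find end states, see \cite{GK}. Both lemmas are proved below. What we add is the third term of \eqref{test}, together with the observation that it replaces the whole expansion of $u^\e$.

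\subsection{Notation and Convention}

We write $\br{\cdot,\cdot}$ and $\nm{\cdot}_{L^2}$ for the inner product and norm of $L^2(\Omega\times\s)$. The boundary norms $\abs{\cdot}_{L^2_\gamma}$ and $\abs{\cdot}_{L^2_{\gamma_\pm}}$ are taken with the measure $\abs{\mu}\ud w\ud S$. The notation $A\ls B$ means $A\leq CB$ with $C$ depending only on $\Omega$. By symmetry, $\ol{w}=0$ and $\ol{w\otimes w}=\frac13I$, and
\begin{align}\label{symmetry}
\ol{f}=\frac12\int_{-1}^1f\ud\mu,\qquad \ol{wf}=n\,\ol{\mu f}\qquad\text{if $f$ depends on $w$ only through $\mu$.}
\end{align}

Besides the collar of Section \ref{sec:geometry}, we quote two textbook results. One is Green's identity \eqref{green}. The other is that $\Delta_x:H^2(\Omega)\cap H^1_0(\Omega)\to L^2(\Omega)$ is an isomorphism \cite[Theorems 8.3 and 8.12]{GT}. With the trace theorem, this gives
\begin{align}\label{elliptic}
\nm{\xi}_{H^2}+\nm{\p_n\xi}_{L^2(\p\Omega)}\ls\nm{\Delta_x\xi}_{L^2}\qquad\text{for }\xi\in H^2\cap H^1_0.
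\end{align}

\subsection{Main Results}

\begin{theorem}\label{main theorem}
For every $g\in L^\infty(\gamma_-)$, problem \eqref{transport} has exactly one solution $u^\e\in L^\infty(\Omega\times\s)$, and
\begin{align}\label{main}
\nm{u^\e-U_0}_{L^2}\ls\e^{\frac12}\abs{g}_{L^2_{\gamma_-}}.
\end{align}
The limit $U_0(x)$ is the solution, in the sense of Section \ref{sec:interior}, of
\begin{align}\label{laplace}
\Delta_xU_0=0\ \ \text{in }\Omega,\qquad U_0=\Phi_\infty\ \ \text{on }\p\Omega.
\end{align}
For a.e.\ $x_0\in\p\Omega$, the value $\Phi_\infty(x_0)$ is the end state of the unique bounded solution of the Milne problem
\begin{align}\label{milne-g}
\begin{cases}
-\mu\,\p_\eta\Phi+\Phi-\ol\Phi=0\quad\text{for }\eta>0,\qquad \mu=w\cdot n(x_0),\\
\Phi(0,x_0,w)=g(x_0,w)\quad\text{for }\mu<0,\\
\lim_{\eta\to\infty}\Phi(\eta,x_0,w)=\Phi_\infty(x_0).
\end{cases}
\end{align}
\end{theorem}

\begin{remark}
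This contains \cite[Theorem 1.1]{GW}, where $-\mu$ is written $\sin\varphi$. That theorem assumes that $\Omega$ is $C^3$ and that $\abs{g}_{W^{3,\infty}L^\infty_{\gamma_-}}\ls1$. In that case the right side of \eqref{main} is $\ls\e^{\frac12}$, and $U_0$ is the classical solution of \eqref{laplace} by Remark \ref{rem:classical}.
\end{remark}

\subsection{Methodology}

The energy identity for $u^\e$ itself already gives $\nm{u^\e-\ol{u^\e}}_{L^2}=O(\e^{\frac12})$, which is the desired order. It remains to estimate $\ol{u^\e}-U_0$, and for this we test \eqref{transport} once, against \eqref{test}. The profile $M$ does three things.
\begin{itemize}
\item Since $M(0,\mu)=\mu$ for $\mu>0$, it cancels the unknown trace of $u^\e$ on $\gamma_+$.
\item The weight it leaves on $\gamma_-$ is exactly the one that computes $\Phi_\infty$ from $g$.
\item It carries no flux. Hence the errors it creates in $\Omega$, including the curvature term, have zero velocity average and are paired only with $u^\e-\ol{u^\e}$.
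\end{itemize}
By the last property these errors need not be small, only bounded in $L^2$. Mollifying $M$ in $\eta$ achieves this. Unlike a cutoff in velocity, it preserves both the Milne equation and the zero flux. The outcome is the identity \eqref{identity}, from which \eqref{main} follows by the Cauchy--Schwarz inequality.

\section{Asymptotic Analysis}

\subsection{Milne Problem}

Fix a unit vector $n$, let $\mu=w\cdot n$, and consider
\begin{align}\label{milne}
\mu\,\p_\eta f+f-\ol f=0\ \ \text{in }(0,\infty)\times\s,\qquad f(0,w)=h(w)\ \ \text{for }\mu>0.
\end{align}
The reflection $w\mapsto-w$ puts \eqref{milne-g} in this form. For a bounded solution, $\mu\,\p_\eta f$ is bounded. This justifies the differentiation of averages below, and shows that $f(\cdot,w)$ is Lipschitz for a.e.\ $w$.

\begin{lemma}\label{lem:milne}
For bounded $h$, problem \eqref{milne} has a unique bounded solution $f$. There is a constant $f_\infty$ such that $f(\eta,w)\to f_\infty$ as $\eta\to\infty$ for a.e.\ $w$, and
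\begin{align}\label{moments}
\ol{\mu f}\equiv0,\qquad \ol{\mu^2f}\equiv\tfrac13f_\infty,\qquad f-f_\infty\in L^2\big((0,\infty)\times\s\big).
\end{align}
\end{lemma}

\begin{proof}
For existence we may assume $0\leq h\leq1$, by linearity. Starting from $0$, iterate the integral form of \eqref{milne},
\begin{align}\label{duhamel}
f(\eta,w)=\mathbf{1}_{\{\mu>0\}}h(w)e^{-\eta/\mu}+\int_0^\infty e^{-s}\,\mathbf{1}_{\{\eta-\mu s>0\}}\,\ol f(\eta-\mu s)\ud s.
\end{align}
The iterates increase and stay in $[0,1]$, so they converge to a solution.

Now let $f$ be any bounded solution. Multiplying \eqref{milne} by $1$, $\mu$ and $2f$ and averaging, we get
\begin{align}
\p_\eta\ol{\mu f}=0,\qquad \p_\eta\ol{\mu^2f}=-\ol{\mu f},\qquad \p_\eta\ol{\mu f^2}=-2\,\ol{(f-\ol f)^2}.
\end{align}
As $\ol{\mu^2f}$ is bounded, the constant $\ol{\mu f}$ is zero. Thus $f_\infty:=3\ol{\mu^2f}$ is constant. As $\ol{\mu f^2}$ is bounded, $f-\ol f\in L^2$. Since $f_\infty-\ol f=3\ol{\mu^2(f-\ol f)}$, we obtain \eqref{moments}. For a.e.\ $w$, the function $f(\cdot,w)-f_\infty$ is Lipschitz and square integrable, so it tends to zero.

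If $h=0$, the non-increasing function $\ol{\mu f^2}$ is $\leq0$ at $\eta=0$ and tends to $0$, so it vanishes. Then $f=\ol f$ and $\p_\eta f=0$, whence $f=0$. This proves uniqueness.
\end{proof}

Let $M$ be the solution with $h=\mu$, and $M_\infty$ its end state. The iteration shows that $M=M(\eta,\mu)$ is the same function for every $n$, and that $0\leq M\leq1$.

\subsection{Interior Solution}\label{sec:interior}

\begin{lemma}\label{lem:end}
For a.e.\ $x_0\in\p\Omega$, with $\mu=w\cdot n(x_0)$,
\begin{align}\label{end}
\tfrac13\Phi_\infty(x_0)=\int_{\mu<0}g(x_0,w)\,\big(\mu-M(0,\mu)\big)\,\mu\ud w.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{milne-g} and \eqref{milne},
\[
\p_\eta\ol{\mu\Phi M}=\ol{(\Phi-\ol\Phi)M}-\ol{\Phi(M-\ol M)}=0.
\]
Letting $\eta\to\infty$ shows that $\ol{\mu\Phi M}\equiv0$. With \eqref{moments}, this gives $\ol{\Phi(\mu-M)\mu}\equiv\frac13\Phi_\infty$. At $\eta=0$ we have $\mu-M=0$ for $\mu>0$, and $\Phi=g$ for $\mu<0$.
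\end{proof}

In particular $\Phi_\infty\in L^\infty(\p\Omega)$. We solve \eqref{laplace} by transposition \cite{LM}. By \eqref{elliptic} and the Riesz representation theorem, there is a unique $U_0\in L^2(\Omega)$ such that
\begin{align}\label{transposition}
\int_\Omega U_0\,\Delta_x\xi\ud x=\int_{\p\Omega}\Phi_\infty\,\p_n\xi\ud S\qquad\text{for all }\xi\in H^2\cap H^1_0.
\end{align}

\begin{remark}\label{rem:classical}
An $H^1$ solution of \eqref{laplace} satisfies \eqref{transposition}, by integration by parts, and so equals $U_0$. Such a solution exists under the hypothesis of \cite{GW}. Indeed, when $w$ is expressed in a local orthonormal frame containing $n(x_0)$, formula \eqref{end} integrates $g$ against a fixed bounded weight. Hence $\Phi_\infty$ inherits the tangential regularity of $g$ and is in particular Lipschitz. Then $U_0\in H^1(\Omega)\cap C(\ol\Omega)$ is its classical harmonic extension.
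\end{remark}

\subsection{Dual Boundary Layer}\label{sec:layer}

Fix $0\leq\theta\in C_c^\infty(0,1)$ with $\int\theta=1$, and define
\begin{align}
M^\e(\eta,\mu):=\int_0^1\theta(r)\,M(\eta+\e r,\mu)\ud r.
\end{align}
Being an average of translates of $M$, this function satisfies
\begin{align}\label{layer}
\mu\,\p_\eta M^\e+M^\e-\ol{M^\e}=0,\qquad\ol{\mu M^\e}=0,\qquad0\leq M^\e\leq1.
\end{align}

\begin{lemma}\label{lem:layer}
The function $M^\e$ is smooth on $[0,\infty)\times[-1,1]$, and
\begin{gather}
\abs{\mu}\abs{M^\e(0,\mu)-M(0,\mu)}^2\leq\e,\label{layer-boundary}\\
\int_0^\infty\!\!\int_{-1}^1\abs{\p_\mu M^\e}^2\ud\mu\ud\eta\ls\e^{-1}.\label{layer-bulk}
\end{gather}
\end{lemma}

\begin{proof}
Since $\abs{\mu\,\p_\eta M}=\abs{M-\ol M}\leq1$, we have $\abs{\mu}\abs{M^\e-M}\leq\e$. Also $\abs{M^\e-M}\leq1$, and \eqref{layer-boundary} follows.

Set $b(t):=\ol M(t)-M_\infty$ for $t>0$, and $b(t):=-t-M_\infty$ for $t\leq0$. For $\mu>0$ we have $\mu e^{-\eta/\mu}=\int_{\eta/\mu}^\infty e^{-s}(\mu s-\eta)\ud s$. Thus \eqref{duhamel} becomes $M=M_\infty+\int_0^\infty e^{-s}b(\eta-\mu s)\ud s$, and
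\begin{align}
M^\e(\eta,\mu)=M_\infty+\int_0^\infty e^{-s}\,b^\e(\eta-\mu s)\ud s,\qquad b^\e(t):=\int_0^1\theta(r)\,b(t+\e r)\ud r.
\end{align}
The function $b^\e$ is smooth, and it and its derivatives grow at most linearly. Hence $M^\e$ is smooth. Differentiating, and then integrating by parts in $s$, we find for $\mu\neq0$
\begin{align}\label{two forms}
\p_\mu M^\e=-\int_0^\infty se^{-s}\,(b^\e)'(\eta-\mu s)\ud s=\frac1\mu\int_0^\infty(s-1)e^{-s}\,b^\e(\eta-\mu s)\ud s.
\end{align}
By \eqref{moments}, $b\in L^2(0,\infty)$. Since $\e(b^\e)'(t)=-\int_0^1\theta'(r)b(t+\e r)\ud r$, it follows that for $s\geq0$
\[
\nm{b^\e}_{L^2(-s,\infty)}+\e\nm{(b^\e)'}_{L^2(-s,\infty)}\ls\nm{b}_{L^2(-s,\infty)}\ls(1+s)^{\frac32}.
\]
As $\eta-\mu s\geq-s$, Minkowski's inequality applied to each integral in \eqref{two forms} yields
\[
\nm{\p_\mu M^\e(\cdot,\mu)}_{L^2(0,\infty)}\ls\min\big\{\e^{-1},\abs{\mu}^{-1}\big\}.
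\]
Squaring and integrating in $\mu$ gives \eqref{layer-bulk}.
\end{proof}

\section{Dual Equation}

\subsection{Weak Formulation}

We recall Green's identity; see \cite{Ce} and \cite[Chapter XXI, \S2]{DL}. If $f$ and $w\cdot\nx f$ lie in $L^2(\Omega\times\s)$, then $f$ is absolutely continuous along almost every chord of $\Omega$, and its end values define its traces on $\gamma_\pm$. Call $f$ \emph{admissible} if moreover $\abs{f}_{L^2_\gamma}<\infty$. For admissible $f$ and $\psi$,
\begin{align}\label{green}
\br{w\cdot\nx f,\psi}+\br{f,w\cdot\nx\psi}=\int_\gamma f\psi\,\mu\ud w\ud S.
\end{align}
A bounded solution $u$ of \eqref{transport} has bounded traces and is admissible. Hence, for every admissible $\psi$,
\begin{align}\label{weak}
\br{u,\ w\cdot\nx\psi-\e^{-1}\big(\psi-\ol\psi\big)}=\int_\gamma u\psi\,\mu\ud w\ud S.
\end{align}

\subsection{Boundary and Source Terms}

\begin{lemma}\label{lem:dual}
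For $\xi\in H^2\cap H^1_0$, the function $\psi$ in \eqref{test} is admissible and satisfies
\begin{align}\label{dual}
\begin{cases}
w\cdot\nx\psi-\e^{-1}\big(\psi-\ol\psi\big)=\e F&\text{in }\Omega\times\s,\\
\psi=\e\,\p_n\xi\,\big(\mu-M^\e(0,\mu)\big)&\text{on }\gamma,
\end{cases}
\end{align}
with a source $F$ such that
\begin{align}\label{source}
\ol F=\tfrac13\Delta_x\xi,\qquad\nm{F}_{L^2}\ls\nm{\xi}_{H^2}.
\end{align}
\end{lemma}

\begin{proof}
Since $\chi n$ is $C^1$, we have $\nm{a}_{H^1}\ls\nm{\xi}_{H^2}$. Thus $\psi(\cdot,w)$ is bounded in $H^1(\Omega)$ uniformly in $w$, and $\psi$ is admissible. On $\p\Omega$ we have $\xi=0$, $\nx\xi=n\,\p_n\xi$ and $a=\p_n\xi$, which gives the boundary value. By \eqref{chain} and the equation in \eqref{layer}, the first line of \eqref{dual} holds with
\begin{align}\label{F}
F=(w\cdot\nx)^2\xi-M^\e\,w\cdot\nx a-\kappa\,a\,\p_\mu M^\e.
\end{align}

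By \eqref{symmetry} and \eqref{layer}, $\ol{wM^\e}=0$, so $\ol{w\psi}=\frac\e3\nx\xi$. Averaging the first line of \eqref{dual} therefore gives $\e\ol F=\nx\cdot\ol{w\psi}=\frac\e3\Delta_x\xi$.

The first two terms of \eqref{F} have $L^2$ norm $\ls\nm{\xi}_{H^2}$. For the third, we use the coordinates $x=x_0-tn(x_0)$ with $t=\e\eta$, the embedding $H^1(0,d_0)\subset L^\infty(0,d_0)$ on each normal segment, and \eqref{layer-bulk}:
\[
\nm{a\,\p_\mu M^\e}_{L^2}^2\ls\bigg(\int_{\p\Omega}\sup_{0<t<d_0}\abs{a(x_0-tn)}^2\ud S\bigg)\bigg(\e\int_0^\infty\!\!\int_{-1}^1\abs{\p_\mu M^\e}^2\ud\mu\ud\eta\bigg)\ls\nm{a}_{H^1}^2.\qedhere
\]
\end{proof}

\section{Error Estimate}

In this section $u$ is any bounded solution of \eqref{transport}.

\subsection{Basic Energy Estimate}

Taking $\psi=u$ in \eqref{weak} and using $w\cdot\nx u=-\e^{-1}(u-\ol u)$, we obtain
\begin{align}\label{energy}
\abs{u}_{L^2_{\gamma_+}}^2+2\e^{-1}\nm{u-\ol u}_{L^2}^2=\abs{g}_{L^2_{\gamma_-}}^2.
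\end{align}

\subsection{Kernel Estimate}

\begin{lemma}
We have
\begin{align}\label{kernel}
\nm{\ol u-U_0}_{L^2}\ls\nm{u-\ol u}_{L^2}+\e^{\frac12}\abs{u}_{L^2_\gamma}.
\end{align}
\end{lemma}

\begin{proof}
Let $\xi\in H^2\cap H^1_0$. Inserting \eqref{dual} into \eqref{weak} and dividing by $\e$ gives
\[
\br{u,F}=\int_\gamma u\,\p_n\xi\,\big(\mu-M(0,\mu)\big)\,\mu\ud w\ud S+\int_\gamma u\,\p_n\xi\,(M-M^\e)(0,\mu)\,\mu\ud w\ud S.
\]
By \eqref{source}, the left side is $\frac13\int_\Omega\ol u\,\Delta_x\xi\ud x+\br{u-\ol u,F}$. In the first integral on the right, the integrand vanishes on $\gamma_+$, and $u=g$ on $\gamma_-$. By \eqref{end} and \eqref{transposition}, this integral equals $\frac13\int_{\p\Omega}\Phi_\infty\p_n\xi\ud S=\frac13\int_\Omega U_0\Delta_x\xi\ud x$. Hence
\begin{align}\label{identity}
\frac13\int_\Omega(\ol u-U_0)\,\Delta_x\xi\ud x=-\br{u-\ol u,F}+\int_\gamma u\,\p_n\xi\,(M-M^\e)(0,\mu)\,\mu\ud w\ud S.
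\end{align}
By the Cauchy--Schwarz inequality and \eqref{layer-boundary}, followed by \eqref{source} and \eqref{elliptic}, the right side is at most
\[
\nm{u-\ol u}_{L^2}\nm{F}_{L^2}+\e^{\frac12}\abs{u}_{L^2_\gamma}\nm{\p_n\xi}_{L^2(\p\Omega)}\ls\Big(\nm{u-\ol u}_{L^2}+\e^{\frac12}\abs{u}_{L^2_\gamma}\Big)\nm{\Delta_x\xi}_{L^2}.
\]
Choosing $\xi$ with $\Delta_x\xi=\ol u-U_0$ proves \eqref{kernel}.
\end{proof}

\section{Proof of Main Theorem}

Lemma \ref{lem:milne} provides $\Phi$ and $\Phi_\infty$, and \eqref{transposition} provides $U_0$. To construct $u^\e$, we may assume $0\leq g\leq1$, by linearity. Starting from $0$, iterate the integral form of \eqref{transport},
\[
u(x,w)=e^{-\tau}g(x-\e\tau w,w)+\int_0^\tau e^{-s}\,\ol u(x-\e sw)\ud s,\qquad\tau:=\inf\{s>0:\ x-\e sw\notin\Omega\}.
\]
The iterates increase and stay in $[0,1]$, so they converge to a bounded solution. If $g=0$, then \eqref{energy} shows that any bounded solution has $u=\ol u$. Then $w\cdot\nx u=0$, so $u$ vanishes along almost every chord. This proves uniqueness.

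Finally, for any $g\in L^\infty(\gamma_-)$, \eqref{kernel} and \eqref{energy} give
\[
\nm{u^\e-U_0}_{L^2}\leq\nm{u^\e-\ol{u^\e}}_{L^2}+\nm{\ol{u^\e}-U_0}_{L^2}\ls\nm{u^\e-\ol{u^\e}}_{L^2}+\e^{\frac12}\abs{u^\e}_{L^2_\gamma}\ls\e^{\frac12}\abs{g}_{L^2_{\gamma_-}},
\]
which is \eqref{main}.\qed

\end{document}
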